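\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Rinv}{R^{\mathrm{inv}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Non-concordant metrics with invertible Dirac operator]
{A Hardy inequality and non-concordant metrics with invertible Dirac
operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dahl proved that on a closed spin manifold of dimension
$n \equiv 0,1,3,7 \bmod 8$, $n \geq 7$, every metric with invertible
Dirac operator is bordant to a metric which is not concordant to it,
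and that infinitely many concordance classes arise in this way when
$n \equiv 3 \bmod 4$. We give a short proof, which also covers $n=3$.
It rests on a Hardy inequality satisfied by every rotationally
symmetric metric on a handle. This inequality gives the surgery
theorem for traces, in codimension at least two, by a direct estimate.
Positive scalar curvature is not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact spin manifold, and write $M^-$ for $M$ with its
orientation reversed. All metrics are smooth and are products near the
boundary. Adding a half-infinite cylinder to each boundary component
of $(M,g)$ gives a complete manifold $M_\infty$. Throughout the paper
$\|\cdot\|$ is the $L^2$-norm, and spinor fields are smooth with compact
support unless we say otherwise. For the Dirac operator $D = D^g$ of
$M_\infty$ we put
$$
\lambda(g) = \inf_{\phi \neq 0} \|D\phi\| / \|\phi\| .
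$$
Since $D$ is essentially self-adjoint, $\lambda(g)>0$ means that its
closure has a bounded inverse. In that case the fields $D\phi$ are
dense in $L^2$. The number $\lambda(g)$ does not depend on the
orientation. The following notions are taken from \cite{Dahl08}.

\begin{definition}
The set of metrics on $M$ with $\lambda(g)>0$ is denoted by
$\Rinv(M)$. For closed $M$ and $N$, we call $g \in \Rinv(M)$ and
$g' \in \Rinv(N)$ bordant if $(M,g) \sqcup (N^-,g')$ is the boundary of
some $(W,G)$ with $G \in \Rinv(W)$. If $N = M$ and one can take
$W = [0,1] \times M$, with $G$ restricting to $g$ on $\{0\} \times M$
and to $g'$ on $\{1\} \times M$, we call them concordant.
\end{definition}

\begin{prop} \label{prop:boundary}
The restriction of a metric in $\Rinv(M)$ to $\partial M$ lies in
$\Rinv(\partial M)$.
\end{prop}

\begin{proof}
A non-zero harmonic spinor on $\partial M$ gives a harmonic spinor
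$\phi$ on $[0,\infty) \times \partial M$ which is independent of the
first coordinate $t$. For $0 \neq f \in C_0^\infty(0,\infty)$ the
fields $\phi_L = f(t/L)\phi$ have $\|D\phi_L\|/\|\phi_L\| = O(1/L)$,
so $\lambda(g)=0$.
\end{proof}

Besides the rule $D(f\phi) = fD\phi + \grad f \cdot \phi$ and the
Lichnerowicz formula $D^2 = \nabla^*\nabla + \frac14 \scal$, we use
three standard facts, see \cite{BG92} and \cite[Sec.~2]{ADH09}.
\begin{enumerate}
\item[(P)] On a Riemannian product $B \times N$ of spin manifolds,
$D^2$ is the sum of the squared Dirac operators of the factors. If
$(N,h)$ is closed, then $\|D\phi\| \geq \lambda(h)\|\phi\|$, whether or
not $B$ is complete. The unit sphere $(S^{m-1},\sigma)$, $m \geq 2$,
with the spin structure induced from $\RR^m$ has
$\lambda(\sigma) = (m-1)/2$.
\item[(C)] If $G' = \rho^{-2}G$ on a manifold of dimension $d$, then
$D^{G'}(\rho^{(d-1)/2}\phi) = \rho^{(d+1)/2} D^G\phi$.
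\item[(V)] If $G' = G+Q$ with $|Q| \leq \frac12$, then
$$
|D^{G'}\phi - D^G\phi| \leq
C\bigl( |Q|\,|\nabla\phi| + (|Q| + |\nabla Q|)\,|\phi| \bigr).
$$
Norms and derivatives refer to $G$, and $C$ depends only on the
dimension.
\end{enumerate}
In (C) and (V) the spinor bundles of $G$ and $G'$ are identified by the
usual fibrewise isometry.

The purpose of this paper is to give a simple proof of the main theorem
of Dahl \cite[Thm.~3.3]{Dahl08}, which provides bordant but
non-concordant metrics in dimensions $n \equiv 0,1,3,7 \bmod 8$,
$n \geq 7$. It is contained in Theorem \ref{thm:main} below. The
difficulty is to extend a metric in $\Rinv(M)$ over the trace of a
surgery. Dahl does this in codimension at least three, using Gajer's
construction of positive scalar curvature on a trace \cite{Gajer87} and
the estimates for harmonic spinors of B\"ar and Dahl \cite{BD02}. He
then takes connected sums with metrics on spheres obtained from the
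work of Carr \cite{Carr88} and from exotic spheres. Dahl and Gro{\ss}e
\cite{DG14} reach codimension two, and with it $n=3$, by performing two
approximations and two surgeries and checking invertibility after each.
The weaker statement that $\Rinv(M)$ is disconnected, if non-empty, can
also be obtained from the work of Hitchin \cite{Hitchin74} and B\"ar
\cite{Baer96}; see Waterstraat \cite{Waterstraat13} for
$n \equiv 3 \bmod 4$.

In Section \ref{sec:constructions} we show that the metric on the
handle need not be designed at all: any $O(m)$-invariant metric will
do, where $m \geq 2$ is the codimension, provided that it is attached
close enough to the surgery sphere. Such a metric is conformal to a
product with $S^{m-1}$ away from the fixed points. The use of a
conformal product with $S^{m-1}$ in surgery is due to Ammann, Dahl and
Humbert \cite{ADH09}, and so is the normal form near the surgery
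sphere. We add two observations. First, the resulting weighted
inequality holds across the fixed points, so that it applies to the
whole handle, including its cylindrical ends. Second, its dual form on
$\RR \times M$ is exactly what is needed to absorb the error of a
logarithmic cut-off. The spectral gap then follows in a few lines, with
no discussion of essential spectrum, decay of harmonic spinors or
convergent subsequences. In Section \ref{sec:index} we apply this to
the handles of $([0,1] \times M) \# X$ for a closed spin manifold $X$,
and conclude by Dahl's index argument. Handles of codimension two take
the place of positive scalar curvature here, as they do for $n=3$ in
\cite{DG14}. Propositions \ref{prop:boundary} and \ref{prop:glue} and
Corollary \ref{cor:components} also appear in \cite{Dahl08}. We prove
them here, so that no result of that paper is assumed.

\section{Constructions of metrics}
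\label{sec:constructions}

Three short preparations lead up to the surgery theorem.

\subsection{Gluing along boundary components}

Let $(M,g)$ be compact and possibly disconnected, and suppose that
$(N,h) \sqcup (N^-,h)$ is a union of boundary components. Joining these
two copies of $N$ by the neck $([0,L] \times N, dt^2+h)$ gives a
Riemannian spin manifold $(M',g_L)$.

\begin{prop} \label{prop:glue}
We have $\lambda(g_L) \geq \lambda(g) - 2/L$. Thus $g \in \Rinv(M)$
implies $g_L \in \Rinv(M')$ for large $L$.
\end{prop}

\begin{proof}
Choose $\theta: [0,L] \to [0,\pi/2]$ equal to $0$ near $0$ and to
$\pi/2$ near $L$, with $|\theta'| \leq 2/L$. A spinor field $\phi$ on
$M'_\infty$ gives a field $\psi$ on $M_\infty$ if we keep $\phi$ outside
the neck and place $(\cos\theta)\phi$ and $(\sin\theta)\phi$, extended
by zero, on the ends belonging to the two copies of $N$. Then
$\|\psi\| = \|\phi\|$, and
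$\lambda(g)\|\psi\| \leq \|D\psi\| \leq \|D\phi\| + \frac2L \|\phi\|$
by the triangle inequality.
\end{proof}

Hence concordance is transitive. It is reflexive by (P) and clearly
symmetric, so it is an equivalence relation.

\subsection{Nearly product cylinders}

Let $M$ be closed of dimension $n \geq 2$, and fix $p>n$.

\begin{prop} \label{prop:open}
Let $g \in \Rinv(M)$ and let $q$ be a smooth symmetric $2$-tensor. If
$\epsilon = \|q\|_{L^\infty} + \|\nabla q\|_{L^p}$ is small enough,
depending on $g$, then $g+q$ lies in $\Rinv(M)$ and is concordant to
$g$.
\end{prop}

\begin{proof}
On $\RR \times M$ put $G = dt^2+g$ and $G' = G + \beta(t)q$, where
$\beta: \RR \to [0,1]$ is $0$ for $t \leq \frac13$ and $1$ for
$t \geq \frac23$. By (P) and the Lichnerowicz formula,
$$
\|\nabla\phi\| + \|\phi\| \leq C\|D^G\phi\|.
$$
H\"older's inequality and the embedding
$H^1(M) \subset L^{2p/(p-2)}(M)$, applied to $|\phi|$ on each slice
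$\{t\} \times M$, give
$\bigl\| |\nabla q|\,\phi \bigr\| \leq
C\epsilon(\|\nabla\phi\| + \|\phi\|)$. So (V) yields
$$
\|D^{G'}\phi - D^G\phi\| \leq C\epsilon \|D^G\phi\|,
$$
and $\|D^{G'}\phi\| \geq \frac12\lambda(g)\|\phi\|$ for small
$\epsilon$. The $L^2$-norms of $G$ and $G'$ are equivalent, so
$G' \in \Rinv([0,1] \times M)$. Finally $g+q \in \Rinv(M)$ by
Proposition \ref{prop:boundary}.
\end{proof}

In particular the concordance classes partition $\Rinv(M)$ into sets
which are open in the $C^1$-topology. This proves the following.

\begin{cor} \label{cor:components}
Metrics in the same component of $\Rinv(M)$ are concordant.
\end{cor}

\subsection{Rotationally symmetric metrics}

Let $P$ be a spin manifold and $m \geq 2$, and let $O(m)$ act on the
second factor of $P \times \RR^m$, whose coordinate we call $y$. Let
$U \subset P \times \RR^m$ be an invariant open set, with the
restriction of the product spin structure, and let $G$ be any invariant
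metric on $U$. An orbit with $y \neq 0$ is a round sphere for $G$, and
we denote its radius by $\rho$. On compact subsets of $U$ the metric
$G$ is comparable to a product metric, so $\rho$ is comparable to
$|y|$ there. We extend $\rho$ continuously by $0$ to $\{y=0\}$.

\begin{lemma} \label{lemma:hardy}
Every spinor field $\phi$ with compact support in $U$ satisfies
$$
\tfrac{m-1}{2}\,\|\rho^{-1/2}\phi\| \leq \|\rho^{1/2}D\phi\|.
$$
\end{lemma}

For Euclidean space, inequalities of this kind are known as Hardy
inequalities for the Dirac operator, see \cite{DELV04,AT10}.

\begin{proof}
Write $U \cap \{y \neq 0\} = B \times S^{m-1}$ with $B$ open in
$P \times (0,\infty)$. The stabilizer of a point $(b,v)$ contains an
element acting as $+1$ on $T_bB$ and as $-1$ on $T_vS^{m-1}$, so these
spaces are orthogonal. Hence $G = G_B + \rho^2\sigma$, where $G_B$ and
$\rho$ are defined on $B$, and
$$
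G' = \rho^{-2}G = \rho^{-2}G_B + \sigma
$$
is a product metric. Suppose that $\phi$ is supported in
$\{y \neq 0\}$, and put $\psi = \rho^{(d-1)/2}\phi$ with $d = \dim U$.
By (C) the $L^2$-norms of $\psi$ and $D^{G'}\psi$ with respect to $G'$
are $\|\rho^{-1/2}\phi\|$ and $\|\rho^{1/2}D\phi\|$. So the inequality
is (P).

For general $\phi$, apply this to $f_s\phi$, where $f_s = f(|y|/s)$ and
$f: \RR \to [0,1]$ is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We have
$$
\|\rho^{1/2}\grad f_s \cdot \phi\|^2 = O(s \cdot s^{-2} \cdot s^m),
$$
which tends to $0$ with $s$ since $m \geq 2$. Fatou's lemma finishes
the proof.
\end{proof}

\subsection{The trace of a surgery}

Let $M$ be a closed spin manifold of dimension $n = k+m$, and let $W$
be the trace of a surgery along a framed sphere $S \cong S^k$ in $M$.
We assume that $W$ carries a spin structure extending that of $M$. The
next statement is due to Dahl \cite[Prop.~2.5]{Dahl08} for $m \geq 3$
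and to Dahl and Gro{\ss}e \cite{DG14} for $m=2$.

\begin{prop} \label{prop:trace}
If $m \geq 2$, then every $g \in \Rinv(M)$ extends to a metric in
$\Rinv(W)$.
\end{prop}

\begin{proof}
\emph{Normal form.}
The trace depends only on the isotopy class of the framed sphere. We
may therefore use coordinates $(u,z) \in S^k \times \RR^m$ near $S$
given by an orthonormal framing and the normal exponential map. Put
$r = |z|$ and $g_0 = h + |dz|^2$, where $h$ is the metric induced on
$S$. Then $g_0 = g$ at the points of $S$. Let $\kappa$ be a cut-off
function which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The tensors
$q_s = \kappa(r/s)(g_0-g)$ satisfy $|q_s| \leq Cs$ and
$|\nabla q_s| \leq C$, and their supports have volume $O(s^m)$. By
Proposition \ref{prop:open}, $g+q_s$ is concordant to $g$ for small
$s$, and by Proposition \ref{prop:glue} it is enough to extend $g+q_s$.
The assertion is invariant under constant rescaling. So we may assume
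that
$$
g = h + |dz|^2 \quad \text{on the tube } \{r<3\} = S^k \times B^m(3).
$$
We set $r=3$ outside the tube, and we fix the constants
$$
K = 4 + 5/\lambda(g), \qquad \delta = e^{-20K}.
$$

\emph{The trace.}
The result $\widetilde M$ of the surgery is the union of
$M \setminus S$ and $B^{k+1}(3) \times S^{m-1}$, where $(u,rv)$ is
identified with $(ru,v)$ for unit vectors $u,v$ and $0<r<3$. We use the
standard model of the trace, compare \cite[\S 3]{Milnor65}. Let
$$
H = \{(x,y) \in \RR^{k+1} \times \RR^m : |x||y|<3\}, \qquad
t = |y|^2-|x|^2, \qquad r = |x||y|.
$$
The $O(m)$-equivariant maps
$$
\Phi_-(x,y) = \bigl(t,\, x/|x|,\, |x|y\bigr), \qquad
\Phi_+(x,y) = \bigl(t,\, |y|x,\, y/|y|\bigr)
$$
are diffeomorphisms
\begin{align*}
\Phi_-&: H \cap \{x \neq 0\} \to
(\RR \times S^k \times B^m(3)) \setminus \{t \geq 0,\ r=0\}, \\
\Phi_+&: H \cap \{y \neq 0\} \to
(\RR \times B^{k+1}(3) \times S^{m-1}) \setminus \{t \leq 0,\ r=0\},
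\end{align*}
as one sees from $|x|^2+|y|^2 = \sqrt{t^2+4r^2}$. Glue $H$ to
$\RR \times (M \setminus S)$ along $\{0<r<3\}$ by $\Phi_-$, and call
the result $Z$. The maps $\Phi_\mp$ identify the subsets $\{t<0\}$ and
$\{t>0\}$ of $Z$ with $(-\infty,0) \times M$ and
$(0,\infty) \times \widetilde M$, and $W = \{|t| \leq 1\}$. The spin
structure of $W$ extends to $Z$. On $\RR \times (M \setminus S)$ it is
the product structure. On $H$, which is star-shaped, it is the
restriction of the spin structure of $\RR^{k+1} \times \RR^m$.

\emph{The metric.}
Choose a metric $\widetilde g$ on $\widetilde M$ which equals $g$ for
$r \geq \delta/2$ and is $O(m)$-invariant for $r<3$. One is obtained by
interpolating between $g$ and the standard product metric of
$B^{k+1}(3) \times S^{m-1}$ with a cut-off function of $r$. The metrics
$$
dt^2+g \ \text{ on } \{t<0\} \cup \{r>\delta/2\}, \qquad
dt^2+\widetilde g \ \text{ on } \{t>0\}
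$$
agree on the overlap. The only points of $Z$ not covered lie in the
ball $\{|x|^2+|y|^2 \leq \delta\} \subset H$. Interpolate with the
Euclidean metric of $H$, using a radial cut-off function which is $1$
near this ball and is supported in $\{|x|^2+|y|^2<2\delta\}$. On the
latter set $r<\delta$ and $|t|<\frac12$. We obtain a metric $G$ on $Z$
such that
\begin{itemize}
\item $G = dt^2+g$ where $r \geq \delta$ or $t \leq -\frac12$,
\item $G = dt^2+\widetilde g$ where $t \geq \frac12$,
\item $G$ is $O(m)$-invariant on $H = \{r<3\}$.
\end{itemize}
Only these three properties will be used. They show that $G|_W$ extends
$g$ and that $(Z,G) = W_\infty$.

\emph{The estimate.}
On each of the two manifolds $(\RR \times M, dt^2+g)$ and $(Z,G)$, let
$\rho$ be the radius of the orbits on $\{r<3\}$, and let $\rho=3$
elsewhere. Then $\rho = r$ on $\RR \times M$ and on the subset
$\{r \geq \delta\}$ of $Z$. On $Z$ the function $\rho$ is continuous
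and independent of $t$ along both ends, hence bounded. The set
$E = \{r \geq 1\}$ is common to the two manifolds, and
$1 \leq \rho \leq 3$ on it.

Let $\eta(r) \in [0,1]$ be $1$ for $r \leq 1$ and $0$ for
$r \geq \frac52$, with $|\eta'| \leq 1$. On either manifold, Lemma
\ref{lemma:hardy} applies to $\eta\phi$, while $1-\eta$ and
$\grad\eta$ are supported in $E$. Since $2\sqrt3+1<5$ we get
\begin{equation} \label{eq:hardy}
\|\rho^{-1/2}\phi\|
\leq 2\|\rho^{1/2}D(\eta\phi)\| + \|\phi\|_E
\leq 2\|\rho^{1/2}D\phi\| + 5\|\phi\|_E .
\end{equation}

On $\RR \times M$ we also have $\lambda(g)\|\phi\| \leq \|D\phi\|$ by
(P), so \eqref{eq:hardy} gives $\|\rho^{-1/2}\phi\| \leq K\|D\phi\|$.
For a second spinor field $\psi$ it follows that
$$
|(\psi,D\phi)_{L^2}| = |(D\psi,\phi)_{L^2}|
\leq K\|\rho^{1/2}D\psi\|\,\|D\phi\|.
$$
The fields $D\phi$ are dense in $L^2$, and therefore
\begin{equation} \label{eq:dual}
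\|\psi\| \leq K\|\rho^{1/2}D\psi\| \qquad \text{on } \RR \times M.
\end{equation}

Since $\int_\delta^1 dr/r = 20K$, there is a smooth function
$\chi(r) \in [0,1]$ which is $0$ for $r \leq \delta$ and $1$ for
$r \geq 1$, with $|\chi'(r)| \leq 1/(10Kr)$. If $\phi$ is a spinor
field on $Z$, then $\chi\phi$ can be regarded as a spinor field on
$\RR \times M$, and \eqref{eq:dual} gives
$$
\|\phi\|_E \leq \|\chi\phi\|
\leq K\|\rho^{1/2}D\phi\| + \tfrac1{10}\|\rho^{-1/2}\phi\|.
$$
Insert this into \eqref{eq:hardy} for $Z$. The last term is finite by
\eqref{eq:hardy} and can be absorbed on the left, which leaves
$$
\|\rho^{-1/2}\phi\| \leq (4+10K)\|\rho^{1/2}D\phi\|.
$$
Hence $\lambda(G) \geq \bigl((4+10K)\sup\rho\bigr)^{-1} > 0$.
\end{proof}

\section{Distinguishing concordance classes using the index}
\label{sec:index}

The alpha invariant is a surjective homomorphism
$\alpha: \Omega_d^{\mathrm{spin}} \to KO_d$. The group $KO_d$ is $\ZZ$
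for $d \equiv 0 \bmod 4$, it is $\ZZ/2$ for $d \equiv 1,2 \bmod 8$, and
it vanishes otherwise. By the Atiyah--Singer index theorem,
$\alpha(X)=0$ if $X$ is closed and $\Rinv(X)$ is non-empty. For these
facts see \cite[II.7 and III.16]{LM89}. We need representatives without
handles of codimension one.

\begin{lemma} \label{lemma:X}
Let $n \geq 3$ and $a \in KO_{n+1}$. There is a closed spin manifold
$X^a$ of dimension $n+1$ with $\alpha(X^a)=a$ which has a handle
decomposition with one $0$-handle, one $(n+1)$-handle and no
$n$-handles.
\end{lemma}

\begin{proof}
For $n \geq 4$, take any representative and make it connected and
simply connected by spin surgeries on $0$-spheres and circles. A closed
simply connected manifold of dimension at least five has a Morse
function with one local minimum, one local maximum and no critical
points of index $1$ \cite[Thm.~8.1]{Milnor65}. Its negative gives the
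decomposition. For $n=3$, the group $KO_4$ is generated by the alpha
invariant of the K3 surface, which has a decomposition into one
$0$-handle, twenty-two $2$-handles and one $4$-handle, see
\cite{HKK86} or \cite[Sec.~8.3]{GS99}. Take $S^4$, or a connected sum of
copies of this manifold with the appropriate orientation.
\end{proof}

\begin{thm} \label{thm:main}
Let $M$ be a non-empty closed spin manifold of dimension $n \geq 3$,
and let $g \in \Rinv(M)$. There are pairwise non-concordant metrics
$g^a \in \Rinv(M)$, indexed by $a \in KO_{n+1}$, which are all bordant
to $g = g^0$. In particular,
\begin{itemize}
\item for $n \equiv 3 \bmod 4$, the metrics on $M$ bordant to $g$
include pairwise non-concordant metrics $g^i$, $i \in \ZZ$;
\item for $n \equiv 0,1 \bmod 8$, they include a metric $g^1$ which is
not concordant to $g$.
\end{itemize}
\end{thm}

\begin{proof}
Let $W^a = ([0,1] \times M) \# X^a$, where the sum is taken at an
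interior point. Equivalently, $W^a$ is the boundary connected sum, at a
point of $\{1\} \times M$, of $[0,1] \times M$ and the complement of the
top handle in $X^a$. The $0$-handle is absorbed by the cylinder, so
$W^a$ is built from $[0,1] \times M$ by attaching handles of indices
$j$ with $1 \leq j \leq n-1$. It is thus a composition of traces of
surgeries of codimensions $n+1-j \geq 2$, and each trace inherits a spin
structure from $W^a$.

Starting with $g$ on $\{0\} \times M$, apply Proposition
\ref{prop:trace} to these traces in turn. At each stage Proposition
\ref{prop:boundary} provides the hypothesis for the next one. Joining
the pieces by Proposition \ref{prop:glue}, we obtain a metric in
$\Rinv(W^a)$ which restricts to $g$ on $\{0\} \times M$. Let $g^a$ be
its restriction to $\{1\} \times M$. Then $g^a \in \Rinv(M)$, and $g^a$
is bordant to $g$. For $a=0$ we take $X^0 = S^{n+1}$ and the product
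metric on $W^0 = [0,1] \times M$, so that $g^0=g$.

Suppose that there is a concordance from $g^a$ to $g^b$. Join $W^a$ and
$(W^b)^-$ directly along $\{0\} \times M$, and through the concordance
along $\{1\} \times M$. The resulting closed spin manifold is
$$
T \,\#\, X^a \,\#\, (X^b)^-,
$$
where $T \cong S^1 \times M$ is the double of a cylinder over $M$ and
hence a spin boundary. Its alpha invariant is $a-b$. By Proposition
\ref{prop:glue} it carries a metric with invertible Dirac operator, so
$a=b$.
\end{proof}

Let $n \geq 3$ and suppose that $\Rinv(M)$ is non-empty. Theorem
\ref{thm:main} and Corollary \ref{cor:components} show that it has
infinitely many components for $n \equiv 3 \bmod 4$, and at least two
for $n \equiv 0,1 \bmod 8$. The space of all metrics on $M$ is non-empty
and connected, so in these dimensions it never equals $\Rinv(M)$. As in
\cite{Dahl08}, this recovers the existence of metrics with harmonic
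spinors, due to Hitchin \cite{Hitchin74} and B\"ar \cite{Baer96}.

\end{document}
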